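# A short proof of the Parshall–Scott theorem on Koszul behaviour of simple $G_1$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parshall and Scott proved that if Lusztig's character formula holds on a stable ideal $\Gamma$ of regular weights, then the simple modules with highest weights in $\Gamma$ behave as if the regular part of the restricted enveloping algebra were Koszul. We give a shorter proof. Their simultaneous induction, which proves complete reducibility of certain wall-crossing subquotients, is replaced by the reduction modulo $p$ of a quantum module of length two. Our proof needs the character formula only along one gallery of alcoves leading to each of the two weights considered.

## 1. The theorem

### Setting

Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>h$, where $h$ is the Coxeter number. Let $G_1$ be its Frobenius kernel and $T$ a maximal torus. Write $X$ for the weight lattice, $R$ for the root system and $W$ for the Weyl group. Let $B\supset T$ be the negative Borel subgroup, and let $<$ be the dominance order.

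The affine Weyl group $W_p=p\mathbb ZR\rtimes W$ acts on $X$ by the dot action. A weight is *regular* if its stabiliser is trivial, that is, if it lies in an alcove. The lowest dominant alcove is $C$. Two regular weights are *adjacent* if they are mirror images in a common wall of their alcoves.

Let $\mathcal O$ be a discrete valuation ring of characteristic zero, with uniformiser $\pi$, fraction field $K$ and residue field $k$, which contains a primitive $p$th root of unity $\zeta$. Let $U_\zeta$ be Lusztig's quantum group over $K$, and $\widetilde U_\zeta$ its $\mathcal O$-form. The simple modules of highest weight $\lambda$ for $G$ and $U_\zeta$ are $L(\lambda)$ and $L_\zeta(\lambda)$. As in [PS, §2.4], a restricted regular weight $\lambda$ *satisfies the LCF* (Lusztig character formula) if
$$\operatorname{ch}L(\lambda)=\operatorname{ch}L_\zeta(\lambda).$$

Let $u'$ and $u'_\zeta$ be the sums of the regular blocks of the restricted enveloping algebra and of the small quantum group. Let $A$ be the usual $\mathcal O$-form of $u'_\zeta$, so that $K\otimes A=u'_\zeta$ and $k\otimes A=u'$.

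Fix **any** grading $A=\bigoplus_{i\ge0}A_i$ that induces a Koszul grading on $u'_\zeta$, and give $u'$ the induced grading. Parshall and Scott state their theorem for one such grading, derived from [AJS] and described in [PS, §2.5]. We use nothing about its construction.

We write $\operatorname{ext}$ for Ext of graded modules and $\langle r\rangle$ for the shift of grading. The modules $L(\lambda)$ and $L_\zeta(\lambda)$ are placed in degree $0$.

An *ideal* $\Gamma$ is a set of regular dominant weights that is closed downwards among such weights. Either the dominance order or the Bruhat order may be used. It is *stable* if $\gamma_0+p\gamma_1\in\Gamma$, with $\gamma_0$ restricted and $\gamma_1$ dominant, implies $\gamma_0\in\Gamma$.

**Theorem A** (Parshall–Scott [PS, Theorem 5.2]). *Let $\Gamma$ be a stable ideal whose restricted weights satisfy the LCF. Then for all $\lambda,\mu\in\Gamma$,*
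$$\operatorname{ext}^n_{u'}(L(\lambda),L(\mu)\langle r\rangle)\neq0\quad\Longrightarrow\quad n=r .$$

### What was known

When the LCF holds for all restricted regular weights, Andersen, Jantzen and Soergel [AJS] proved that $u'$ is Koszul. For general $\Gamma$, the only proof of Theorem A that I know is the original one [PS, §5]. It deduces the theorem by base change from an even–odd vanishing property of $\operatorname{Ext}_{G_1}$. Most of the work lies in proving that property.

For this, [PS] adapts the induction of Cline, Parshall and Scott [CPS1, Theorems 5.6–5.8], which takes place in an enriched Grothendieck group. Each step shows that the whole "middle" $\operatorname{rad}\Theta L/\operatorname{soc}\Theta L$ of a wall-crossed simple module is completely reducible. The argument uses three things:

- complete reducibility of the corresponding quantum middle;
- the LCF for all of its composition factors;
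- equality of modular and quantum $\operatorname{Ext}^1$ dimensions for the weights already treated.

The last is itself a consequence of even–odd vanishing and base change. So complete reducibility, even–odd vanishing and base change are proved together in one induction.

### What is new

Suppose two adjacent restricted weights satisfy the LCF. We observe that the non-split quantum extension between their simple modules reduces to a non-split $G_1$-extension (Lemma 1). This one module of length two suffices to carry parity vanishing across the wall (Lemma 2).

The middle and its other composition factors therefore play no role. We need no complete reducibility theorem, multiplicity count or enriched Grothendieck group. Base change of Ext groups is used once, after the induction is over.

The argument also works under a weaker hypothesis. Call a restricted regular weight $\lambda$ *accessible* if there is a chain
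$$\gamma^0<\gamma^1<\dots<\gamma^m=\lambda$$
of restricted regular weights satisfying the LCF, with $\gamma^0\in C$ and with consecutive terms adjacent.

**Theorem B.** *Let $\lambda$ and $\mu$ be accessible.*

1. *The integers $n$ with $\operatorname{Ext}^n_{G_1}(L(\lambda),L(\mu))\ne0$ all have the same parity.*
2. *For all $n$ and $r$,*
$$\dim_k\operatorname{ext}^n_{u'}(L(\lambda),L(\mu)\langle r\rangle)=\dim_K\operatorname{ext}^n_{u'_\zeta}(L_\zeta(\lambda),L_\zeta(\mu)\langle r\rangle).$$
*In particular, both sides vanish unless $n=r$.*

Several ideas below are older. Proving parity vanishing by wall-crossing goes back to Vogan [V]. The equivalence of Lusztig's conjecture with non-vanishing of $\operatorname{Ext}^1$ for all adjacent pairs is due to Andersen [A] and Cline–Parshall–Scott [CPS1, CPS2]. Lemma 2 is a one-pair form of that principle, with a direct proof. Lemma 3 is a variant of the Ext computation in [CPS2]. The final base change is essentially that of [PS]. All of these steps are proved here, and no result of [PS] or [CPS1] is used.

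## 2. Standard facts

The following facts hold for every $p>h$. None depends on the LCF for $G$.

From now on, $\operatorname{Hom}$ and $\operatorname{Ext}$ without a subscript refer to finite-dimensional $G_1T$-modules. Let $Z(\nu)$ be the baby Verma module of highest weight $\nu\in X$. It is generated by its one-dimensional $\nu$-weight space and has simple head $\widehat L(\nu)$. Let $D$ be the contravariant duality, which preserves characters.

**(F1) Highest weight structure** [J, II.9]. There are enough projectives, and each has a filtration by modules $Z(\nu)$. We have $\operatorname{Ext}^1(Z(\nu),Z(\xi))=0$ unless $\xi>\nu$. The group $\operatorname{Ext}^i(Z(\nu),DZ(\xi))$ is $k$ if $i=0$ and $\nu=\xi$, and is zero otherwise.

For $\theta\in X$, tensoring with $p\theta$ is an autoequivalence taking $Z(\nu)$ to $Z(\nu+p\theta)$ and $\widehat L(\nu)$ to $\widehat L(\nu+p\theta)$. For restricted $\lambda$ we have $\widehat L(\lambda)=L(\lambda)|_{G_1T}$, and these modules are simple and pairwise non-isomorphic over $G_1$.

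**(F2) Linkage and translation** [J, II.9.22]. The category decomposes according to $W_p$-orbits of highest weights. For a weight $\omega\in C$, translation is an equivalence from the summand for $W_p\cdot0$ to that for $W_p\cdot\omega$. It takes $k$ to $\widehat L(\omega)$ and $Z(x\cdot 0)$ to $Z(x\cdot\omega)$.

Let $s$ be the reflection in a wall of $C$. For $\nu=x\cdot\omega$ put $\nu'=xs\cdot\omega$. This divides $W_p\cdot\omega$ into adjacent pairs. The translation functors $\Phi$ onto the $s$-wall and $\Psi$ out of it are exact and adjoint to each other on both sides. Put $\Theta=\Psi\Phi$, with unit $\eta:\mathrm{Id}\to\Theta$ and counit $\varepsilon:\Theta\to\mathrm{Id}$. If $\nu<\nu'$, then
$$\Phi\widehat L(\nu)\ne0,\qquad \Phi\widehat L(\nu')=0,$$
and there is an exact sequence
$$0\to Z(\nu')\to\Theta Z(\nu)\xrightarrow{\ \varepsilon\ }Z(\nu)\to0. \tag{1}$$
The quotient map can be taken to be $\varepsilon$ because $\varepsilon$ is nonzero, $\operatorname{Hom}(Z(\nu'),Z(\nu))=0$ and $\operatorname{End}Z(\nu)=k$.

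**(F3) Cohomology of $B_1$** [AJ, §2]; see also [J, II.12]. For $w\in W$ and $\theta\in X$, we have $H^n(B_1,w\cdot0+p\theta)=0$ unless $n\equiv\ell(w)\pmod 2$.

**(F4) Reduction modulo $p$** [J, II.H]. Let $V$ be a finite-dimensional type 1 $U_\zeta$-module generated by a highest weight vector $v$. Then $\widetilde V=\widetilde U_\zeta v$ is an $\mathcal O$-lattice in $V$. Its reduction $k\otimes\widetilde V$ is a $G$-module with the same character as $V$, generated by $1\otimes v$.

**(F5) Quantum extensions.** If $\lambda,\lambda'$ are adjacent dominant weights, then
$$\operatorname{Ext}^1_{U_\zeta}(L_\zeta(\lambda'),L_\zeta(\lambda))\neq0.$$

Indeed, $\dim\operatorname{Ext}^1_{U_\zeta}$ between the simple modules indexed by $x$ and $y$ in a regular orbit is the Kazhdan–Lusztig coefficient $\mu(x,y)$; see [CPS3, (1.5.3)] or [PS2, Lemma 4.2]. For adjacent weights, $y=xs$ with $s$ a Coxeter generator, and $\mu(x,xs)=1$. Like the Koszulity of $u'_\zeta$, this is a characteristic zero consequence of the quantum character formula. It is a special case of the information about quantum middles used in [PS].

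## 3. Three lemmas

**Lemma 1.** *Let $\lambda<\lambda'$ be adjacent restricted weights satisfying the LCF. Then there is an exact sequence of $G$-modules*
$$0\to L(\lambda)\to E\to L(\lambda')\to0$$
*that does not split over $G_1$, and hence does not split over $G_1T$.*

*Proof.* By (F5) there is a non-split sequence $0\to L_\zeta(\lambda)\to V\to L_\zeta(\lambda')\to0$. A nonzero vector of weight $\lambda'$ in $V$ is a highest weight vector. It generates $V$, since the sequence does not split.

Let $E=k\otimes\widetilde V$ as in (F4). Then $E$ is a highest weight module, so it has simple head $L(\lambda')$. By the LCF, its character is $\operatorname{ch}L(\lambda)+\operatorname{ch}L(\lambda')$. This gives a non-split sequence of $G$-modules of the required form.

If it split over $G_1$, the splitting would span the one-dimensional $G$-module $\operatorname{Hom}_{G_1}(L(\lambda'),E)$. Since $G$ has no nontrivial characters, the splitting would be $G$-linear, a contradiction. ∎

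For $x\in W_p$, let $\det x=\pm1$ be the determinant of its linear part. For a regular weight $\lambda$ and $n\in\mathbb Z$, put
$$\Omega_n(\lambda)=\{x\cdot\lambda:\ x\in W_p,\ \det x=(-1)^n\}.$$
The orbit of $\lambda$ is the disjoint union of $\Omega_0(\lambda)$ and $\Omega_1(\lambda)$, and adjacent weights lie in opposite halves. Say that $\lambda$ *has parity* if, for all $n$,
$$\operatorname{Ext}^n(Z(\nu),\widehat L(\lambda))=0\quad\text{whenever }\nu\notin\Omega_n(\lambda).$$
By linkage, only $\nu\in W_p\cdot\lambda$ need be considered. If $\lambda$ has parity, then so does $\lambda+p\theta$ for each $\theta\in X$. This follows from (F1), because $\Omega_n(\lambda+p\theta)=\Omega_n(\lambda)+p\theta$.

**Lemma 2.** *Let $\lambda<\lambda'$ be adjacent, and put $L=\widehat L(\lambda)$ and $L'=\widehat L(\lambda')$. Suppose there is a non-split sequence of $G_1T$-modules*
$$0\to L\to E\xrightarrow{\ q\ }L'\to0 .$$
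*If $\lambda$ has parity, then so does $\lambda'$.*

*Proof.* Use the notation of (F2), with $s$ chosen so that $\{\lambda,\lambda'\}$ is one of the pairs. Let
$$0\to L'\xrightarrow{\ j\ }DE\to L\to0$$
be the dual sequence. Both $E$ and $DE$ are uniserial of length two.

*Step 1: $jq$ factors through $\Theta L$.* Since $\Phi L'=0$, the two sequences give isomorphisms $\Theta E\cong\Theta L\cong\Theta DE$. The unit of $E$ and the counit of $DE$ thus become maps
$$E\xrightarrow{\ a\ }\Theta L\xrightarrow{\ b\ }DE .$$
By naturality, $a$ restricts to $\eta_L$ on $L$, and $b$ followed by $DE\to L$ is $\varepsilon_L$. Both $\eta_L$ and $\varepsilon_L$ are nonzero, since $\Phi L\ne0$. Hence $a$ is injective and $b$ is surjective.

The module $\Theta L$ is a quotient of $\Theta Z(\lambda)$, so by (1) its $\lambda'$-weight space has dimension at most one. Therefore $a$ and $b$ are bijective on $\lambda'$-weight spaces, and $ba\neq0$.

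Since $DE$ has socle $L'$, we have $\operatorname{Hom}(L,DE)=0$, and every map $E\to DE$ is a multiple of $jq$. After rescaling $b$, we obtain
$$ba=jq,\qquad b\,\eta_L=0. \tag{2}$$

*Step 2: the lower weight of a pair.* Let $\nu<\nu'$ be a pair, and suppose $\nu\notin\Omega_n(\lambda')$, so that $\nu\in\Omega_n(\lambda)$. Write $F^i=\operatorname{Ext}^i(Z(\nu),-)$. We must show that $F^n(L')=0$. Since $\lambda$ has parity,
$$F^{n+1}(L)=0,\qquad F^{n-1}(L)=0,\qquad \operatorname{Ext}^n(Z(\nu'),L)=0 .$$
The first equality makes $F^n(q)$ surjective, and the second makes $F^n(j)$ injective.

The third makes $F^n(\eta_L)$ surjective. To see this, use the adjunction isomorphisms
$$\operatorname{Ext}^n(Z(\nu),\Theta L)\cong\operatorname{Ext}^n(\Phi Z(\nu),\Phi L)\cong\operatorname{Ext}^n(\Theta Z(\nu),L).$$
For $f\in F^n(L)$, they send $\eta_L\circ f$ to $\Phi f$ and then to $f\circ\varepsilon$. So by (1), the cokernel of $F^n(\eta_L)$ embeds in $\operatorname{Ext}^n(Z(\nu'),L)=0$.

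Now (2) gives $F^n(b)=0$, and then $F^n(j)F^n(q)=0$. As $F^n(q)$ is surjective and $F^n(j)$ is injective, $F^n(L')=0$.

*Step 3: the upper weight of a pair.* By adjunction and $\Phi L'=0$, all groups $\operatorname{Ext}^i(\Theta Z(\nu),L')$ vanish. So (1) gives
$$\operatorname{Ext}^n(Z(\nu'),L')\cong\operatorname{Ext}^{n+1}(Z(\nu),L').$$
If $\nu'\notin\Omega_n(\lambda')$, then $\nu\notin\Omega_{n+1}(\lambda')$, and the right side vanishes by Step 2. ∎

The last lemma is a formal consequence of (F1).

**Lemma 3.** *If $\operatorname{Ext}^n(M,N)\ne0$, then there are $\nu\in X$ and $i$ with $0\le i\le n$ such that*
$$\operatorname{Ext}^i(Z(\nu),DM)\ne0\quad\text{and}\quad\operatorname{Ext}^{n-i}(Z(\nu),N)\neq0 .$$

*Proof.* Let $P=(P_{n+1}\to\dots\to P_0)$ be the beginning of a projective resolution of $M$. The hyper-Ext group $\operatorname{Ext}^n(P,N)$ equals $\operatorname{Ext}^n(M,N)$.

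List the distinct weights of $P$ as $\nu_1,\dots,\nu_m$, so that $\nu_c>\nu_d$ implies $c<d$. Let $P^{(c)}$ be the subcomplex generated by the weight spaces for $\nu_1,\dots,\nu_c$. By (F1), each term of $P$ has a $Z$-filtration in which the copies of $Z(\nu_1)$ come at the bottom, then those of $Z(\nu_2)$, and so on. Hence
$$P^{(c)}/P^{(c-1)}\cong Z(\nu_c)\otimes V_c$$
for a complex $V_c$ of vector spaces. The orthogonality in (F1) gives an isomorphism of complexes $\operatorname{Hom}(P,DZ(\nu_c))\cong V_c^*$. So for $i\le n$,
$$H_i(V_c)^*\cong\operatorname{Ext}^i(M,DZ(\nu_c))\cong\operatorname{Ext}^i(Z(\nu_c),DM).$$
By the long exact sequences of the filtration, there is a $c$ with
$$0\ne\operatorname{Ext}^n(Z(\nu_c)\otimes V_c,N)\cong\bigoplus_{i=0}^nH_i(V_c)^*\otimes\operatorname{Ext}^{n-i}(Z(\nu_c),N).$$
Take $\nu=\nu_c$ and the index $i$ of a nonzero summand. ∎

## 4. Proofs of the theorems

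### Proof of Theorem B

*Accessible weights have parity.* We have $DZ(\nu)=\operatorname{ind}_{B_1T}^{G_1T}\nu$, and this induction functor is exact. Hence
$$\operatorname{Ext}^n(Z(\nu),k)\cong\operatorname{Ext}^n(k,DZ(\nu))\cong H^n(B_1T,\nu)\subseteq H^n(B_1,\nu).$$
By (F3), the weight $0$ has parity. By translation, so does every weight in $C$. Applying Lemmas 1 and 2 at each step of a chain shows that every accessible weight has parity.

*Part 1.* Decomposing under $T$ gives
$$\operatorname{Ext}^n_{G_1}(L(\lambda),L(\mu))=\bigoplus_{\theta\in X}\operatorname{Ext}^n(\widehat L(\lambda),\widehat L(\mu+p\theta)).$$
Suppose the summand for $\theta$ is nonzero. Both $\lambda$ and $\mu+p\theta$ have parity, and $D\widehat L(\lambda)\cong\widehat L(\lambda)$. So by Lemma 3, $\Omega_i(\lambda)$ meets $\Omega_{n-i}(\mu+p\theta)$ for some $i$. Consequently there is $w\in W$ with
$$\mu\equiv w\cdot\lambda\pmod{pX}\qquad\text{and}\qquad\det w=(-1)^n .$$

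The congruence alone determines $w$. Indeed, $|X/\mathbb ZR|\le h<p$, so $pX\cap\mathbb ZR=p\mathbb ZR$. Two solutions $w_1,w_2$ therefore satisfy $w_1\cdot\lambda-w_2\cdot\lambda\in p\mathbb ZR$, and regularity of $\lambda$ forces $w_1=w_2$. Thus $(-1)^n$ depends only on $\lambda$ and $\mu$.

*Part 2.* Let $\widetilde L(\lambda)$ and $\widetilde L(\mu)$ be the lattices in $L_\zeta(\lambda)$ and $L_\zeta(\mu)$ given by (F4). By the LCF, they reduce to $L(\lambda)$ and $L(\mu)$. Since $\lambda$ and $\mu$ are restricted and regular, $L_\zeta(\lambda)$ and $L_\zeta(\mu)$ are simple $u'_\zeta$-modules. They are therefore killed by the nilpotent ideal $K\otimes A_{>0}$, and the two lattices are graded $A$-modules concentrated in degree $0$.

Choose a resolution $Q_\bullet\to\widetilde L(\lambda)$ by finitely generated graded free $A$-modules. It splits over $\mathcal O$, so it remains a resolution after tensoring with $k$ or $K$. Fix $r$, and let $Y^n$ be the module of degree-preserving $A$-maps $Q_n\to\widetilde L(\mu)\langle r\rangle$. Then $Y$ is a complex of free $\mathcal O$-modules of finite rank, and
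$$H^n(k\otimes Y)=\operatorname{ext}^n_{u'}(L(\lambda),L(\mu)\langle r\rangle),\qquad H^n(K\otimes Y)=\operatorname{ext}^n_{u'_\zeta}(L_\zeta(\lambda),L_\zeta(\mu)\langle r\rangle).$$

By the elementary divisor theorem, $Y$ is a direct sum of shifts of the complexes $\mathcal O$ and $(\mathcal O\xrightarrow{\pi^e}\mathcal O)$ with $e\ge0$. A summand with $e>0$ would make $H^\bullet(k\otimes Y)$ nonzero in two consecutive degrees. Part 1 excludes this, because $H^n(k\otimes Y)$ is a direct summand of
$$\operatorname{Ext}^n_{u'}(L(\lambda),L(\mu))=\operatorname{Ext}^n_{G_1}(L(\lambda),L(\mu)).$$
Hence $\dim_kH^n(k\otimes Y)=\dim_KH^n(K\otimes Y)$. The latter is zero for $n\neq r$, because $u'_\zeta$ is Koszul. ∎

### Proof of Theorem A

By Steinberg's tensor product theorem, $L(\gamma_0+p\gamma_1)$ is a direct sum of copies of $L(\gamma_0)$ as a $u'$-module. By stability, we may therefore assume that $\lambda$ and $\mu$ are restricted. By Theorem B, it suffices to show that every restricted $\gamma\in\Gamma$ is accessible.

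We use induction on the number of reflecting hyperplanes separating $\gamma$ from $C$. If $\gamma\in C$, the chain of length zero suffices. Otherwise, some wall $H$ of the alcove of $\gamma$ separates $\gamma$ from $C$. Let $\delta$ be the mirror image of $\gamma$ in $H$. Then $H$ is the only reflecting hyperplane separating $\delta$ from $\gamma$, so $\delta$ is separated from $C$ by one hyperplane fewer.

The restricted regular weights are the regular weights in the box
$$\{v:\ 0<\langle v+\rho,\alpha^\vee\rangle<p\ \text{ for all simple roots }\alpha\}.$$
This box contains both $C$ and $\gamma$, so $H$ is not one of its bounding hyperplanes. Thus $\delta$ is restricted.

The hyperplane $H$ has equation $\langle v+\rho,\beta^\vee\rangle=mp$ for a positive root $\beta$ and some $m\ge1$, with $\gamma$ on its positive side. Hence $\delta<\gamma$. The weight $\delta$ is also below $\gamma$ in the Bruhat order, since it is obtained by a reflection that lowers the length. So $\delta\in\Gamma$ for either choice of order.

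By induction $\delta$ is accessible. Appending $\gamma$ to a chain for $\delta$ shows that $\gamma$ is accessible. ∎
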